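\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\ul}{u_{\rm lin}}
\newcommand{\nf}[1]{\|#1\|_{\rm f}}
\newcommand{\ns}[1]{\|#1\|_{\rm s}}

\begin{document}

\title[The Koch--Tataru theorem in high dimensions]{The sharp dependence on the dimension in the Koch--Tataru theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Koch and Tataru proved that the Navier--Stokes equations in $\R^d$ have a global solution when the datum is smaller in $BMO^{-1}$ than an unspecified function of $d$. We show that data of size $\eps\le c/\sqrt d$ generate global solutions of size at most $C(\eps+d\eps^2)$, with radius of analyticity at least $c\sqrt t$, where $c$ and $C$ are absolute constants. The size $\eps+d\eps^2$ is attained, and no bound uniform in $d$ holds when $\sqrt d\,\eps\to\infty$. Thus the small data regime ends at the order $d^{-1/2}$, whereas the usual contraction argument cannot go beyond the order $d^{-1}$.
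\end{abstract}

\maketitle

\section{Introduction}

We consider the incompressible Navier--Stokes system in $\R^d$, $d\ge2$,
\begin{equation}\label{ns}
\partial_tu+u\cdot\nabla u+\nabla p=\Delta u,\qquad \dv u=0,\qquad u(\cdot,0)=u_0,
\end{equation}
and we ask how its small data theory depends on $d$.

Global solutions for small data are obtained by iterating Duhamel's formula in norms invariant under $u\mapsto\lambda u(\lambda x,\lambda^2t)$. This was carried out in larger and larger spaces by Fujita and Kato \cite{FK}, Kato \cite{K}, Cannone \cite{C}, Planchon \cite{Pl}, and finally by Koch and Tataru \cite{KT} in $BMO^{-1}$. Their theorem is an endpoint in two respects. The problem is ill-posed in the larger space $\dot B^{-1}_{\infty,\infty}$, by Bourgain and Pavlovi\'c \cite{BP}. Also, smallness cannot be dropped: for large data in $BMO^{-1}$ uniqueness fails \cite{CP}, and so do a priori bounds \cite{Pa}.

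The Koch--Tataru theorem holds in each dimension, with a smallness constant that comes from kernel bounds and covering arguments. We know of no earlier result on the behavior of this constant as $d\to\infty$. Quantitative results are available in stronger norms. Morosi and Pizzocchero \cite{MP} estimate the constants in Sobolev inequalities for the nonlinearity on $\mathbb T^d$, and Ostrovsky and Sirota \cite{OS} give lifespan bounds in Lebesgue spaces. Lei and Lin \cite{LL} obtain an explicit threshold in a Fourier norm, by an argument in which the dimension plays no role.

There are reasons to expect that no loss in $d$ occurs. The nonlocal part of \eqref{ns} is given by Riesz transforms, whose $L^p$ norms are bounded independently of $d$ \cite{St}. In the physics literature it has been argued that the pressure becomes negligible as $d\to\infty$ \cite{Y,FFO}, although the perturbative analysis of Fournier, Frisch and Rose \cite{FFR} indicates that it survives.

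We show that in the worst case the effect of the pressure grows with $d$, and we find the exact rate. If $\eps\le c/\sqrt d$, then the largest value of $\sqrt t\,\|u(t)\|_\infty$ that data of size $\eps$ in $BMO^{-1}$ can produce is
\begin{equation}\label{law}
\text{comparable to }\ \eps+d\eps^2,
\end{equation}
with absolute constants. When $\sqrt d\,\eps\to\infty$, this largest value tends to infinity.

The lower bound comes from an explicit trigonometric polynomial. As in \cite{BP}, a fast wave interacts with itself and leaves a slow flow behind. In our example the roughly $d^2$ terms of $\dv\dv(u\otimes u)$ add up coherently. A wave of amplitude $\eps$ and unit frequency then creates a velocity $\sqrt d\,\eps^2$ at the length scale $\sqrt d$.

The same example shows that the bilinear Navier--Stokes operator has norm at least $cd$ on the path space of \cite{KT}. A contraction argument in that space therefore requires $\eps\lesssim1/d$. To reach $1/\sqrt d$, we have to prove that the amplified part of the solution is not amplified a second time. Two facts are responsible for this. The amplified part is almost irrotational, and it is small on average at scales much larger than its own. We build both facts into a norm involving the vorticity and Gaussian averages of the gradient. In this norm the bilinear operator is bounded uniformly in $d$.

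In a fixed dimension, higher regularity and analyticity of the Koch--Tataru solution were proved by Miura and Sawada \cite{MS} and by Germain, Pavlovi\'c and Staffilani \cite{GPS}. We obtain the corresponding pointwise bounds with absolute constants, in the whole range $\eps\le c/\sqrt d$.

Our sharpness statement concerns bounds that are uniform in $d$. We do not claim that solutions above the threshold become singular, and we say nothing about typical random data.

\subsection*{Organization of the paper}
Section 2 contains the definitions and the statements. Section 3 collects three estimates for the heat semigroup. The existence theorem is proved in Section 4, analyticity in Section 5, and the lower bounds in Section 6.

\section{Preliminaries and statement of the results}

\subsection{Notation and function spaces}

The constants $c$, $C$, and those implicit in $\lesssim$ and $\sim$, are absolute. Dependence on $d$ is always shown by a subscript. For a tensor $F$, $|F|$ is the Euclidean norm of the array of all its components; this applies in particular to $\nabla^ku$. Repeated indices are summed, and
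$$(\dv F)_i=\partial_jF_{ji},\qquad(\curl u)_{ji}=\partial_ju_i-\partial_iu_j,\qquad(u\cdot\omega)_i=u_j\omega_{ji}.$$
For divergence-free $u$ and $v$ we have $\dv\curl u=\Delta u$ and
\begin{equation}\label{lamb}
\dv(u\otimes v+v\otimes u)=u\cdot\curl v+v\cdot\curl u+\nabla(u\cdot v).
\end{equation}

Let $S_t=e^{t\Delta}$, with kernel $G_t$, and let $\mathbb P$ be the Leray projection. On bounded tensor fields,
\begin{equation}\label{oseen}
S_t\mathbb P\dv F=S_t\dv F+\int_0^\infty\nabla S_{t+\sigma}\dv\dv F\,d\sigma .
\end{equation}
This is a convolution whose kernel is bounded by $C_d(\sqrt t+|x|)^{-d-1}$. A mild solution of \eqref{ns} is a solution of $u=\ul-B(u,u)$, where $\ul(t)=S_tu_0$ and
$$B(u,v)(t)=\frac12\int_0^tS_{t-\tau}\mathbb P\dv(u\otimes v+v\otimes u)(\tau)\,d\tau .$$

We use the following standard facts from \cite[Section 4]{KNSS}. A bounded divergence-free datum generates a unique maximal mild solution that is bounded on compact time intervals. For a short time this solution is the uniform limit of the Picard iterates, and
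\begin{equation}\label{knss}
t^{k/2}\|\nabla^ku(t)\|_\infty\le C_{k,d}\|u_0\|_\infty\quad\text{for }0<t\le c_{k,d}\|u_0\|_\infty^{-2}.
\end{equation}

With $D(x,\rho)$ denoting a ball, the path norm of \cite{KT} is
$$\|u\|_X=\sup_{t>0}\sqrt t\,\|u(t)\|_\infty+\sup_{x,\rho}\Big(\frac1{|D(x,\rho)|}\int_0^{\rho^2}\!\!\int_{D(x,\rho)}|u|^2\Big)^{1/2}.$$

\begin{thm}[Koch and Tataru \cite{KT}]
For $u,v\in X$ the integral defining $B(u,v)$ converges absolutely, and $\|B(u,v)\|_X\le C_d\|u\|_X\|v\|_X$. Hence the Picard iterates converge to a global mild solution if $\|\ul\|_X<1/(4C_d)$.
\end{thm}

To compare dimensions we must fix a norm on $BMO^{-1}$. We take
\begin{equation}\label{star}
\|u_0\|_*^2=\sup_{x\in\R^d,\,T>0}\int_0^TS_{T-t}|S_tu_0|^2(x)\,dt .
\end{equation}
For each $d$ this is equivalent to the usual norm. It is invariant under scaling and rigid motions, and it does not change when $u_0$ is regarded as a field on a larger Euclidean space. The results below are the same for the norm $\|\ul\|_X$.

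We now define the space in which we iterate. For a bounded tensor field $F$ and $s\ge0$, put
$$[F]_s=\big\|S_s|F|^2\big\|_\infty^{1/2}.$$
This norm is nonincreasing in $s$, and $[F]_0=\|F\|_\infty$. By Jensen's inequality, $[S_tF]_s\le[F]_{s+t}$. For a time-dependent field we write
$$u^T(t)=S_{T-t}u(t)\quad(T\ge t),\qquad\text{and we set}\qquad\eta=d^{-1/2}.$$
Let $\|u\|_Y$ be the least $A$ such that, for all $0<t\le T\le L$,
\begin{align}
\|u^T(t)\|_\infty&\le A\,T^{-1/2},\tag{Y0}\\
\|\curl u^T(t)\|_\infty&\le A\,\eta\,T^{-1},\tag{Y1}\\
[\nabla u^T(t)]_{L-T}&\le A\,T^{-1}\big(\eta+(T/L)^{3/4}\big),\tag{Y2}\\
\Big\|\int_0^tS_{L-\tau}|u(\tau)|^2\,d\tau\Big\|_\infty&\le A^2\,(\eta^2+t/L).\tag{Y3}
\end{align}
The continuous divergence-free fields on $\R^d\times(0,\infty)$ with finite norm form a Banach space $Y$, and $Y\subset X$ by (Y0) and (Y3). A field in the unit ball of $Y$ can have unit scale-invariant size at a given place. Its vorticity, and its averages over much larger scales, only have size $\eta$.

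\subsection{Formulation of the results}

\begin{thm}\label{main}
There are absolute constants $c,C>0$ with the following property. Let $d\ge2$, let $u_0$ be divergence-free, and suppose that $\eps=\|u_0\|_*\le c/\sqrt d$. Then the Picard iterates converge in $Y$ to a global mild solution $u$, with $\|u-\ul\|_Y\le Cd\eps^2$. For all $t>0$,
$$\sqrt t\,\|u(t)\|_\infty+t\,\|\nabla u(t)\|_\infty\le C(\eps+d\eps^2),\qquad t\,\|\curl u(t)\|_\infty\le C\eps .$$
The solution is unique in a ball of $Y$ of absolute radius. If $u_0$ is bounded, $u$ is the bounded mild solution.
\end{thm}

\begin{thm}\label{analytic}
If $c$ is small enough, the solution of Theorem \ref{main} satisfies
$$\|\nabla^ku(t)\|_\infty\le C^{k+1}\,k!\,(\eps+d\eps^2)\,t^{-\frac{k+1}2}\qquad(k\ge0,\ t>0).$$
In particular its radius of analyticity in space is at least $\sqrt t/C$.
\end{thm}

\begin{thm}\label{lower}
There is an absolute $c>0$ with the following property. Let $d\ge3$ and $0<\eps\le c\,d^{-1/4}$. There is a divergence-free trigonometric polynomial $u_0$ with $|S_tu_0|\le\eps e^{-t}$ for all $t\ge0$, whose bounded mild solution exists up to a time $T$ at which
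$$\sqrt T\,\|u(T)\|_\infty\ge c\,\min\big(d\eps^2,\sqrt d\,\eps\big).$$
\end{thm}

Such a datum has $\|u_0\|_*\le\eps$ and $\|\ul\|_X\le2\eps$. Let $\mathcal K_d(\eps)$ be the supremum of $\sqrt t\,\|u(t)\|_\infty$ over all bounded divergence-free data with $\|u_0\|_*\le\eps$ and all times in the lifespan of the solution. For $K>0$ let
$$\eps_d(K)=\sup\{\eps:\mathcal K_d(\eps)\le K\}.$$

\begin{cor}\label{cor}
We have $\mathcal K_d(\eps)\sim\eps+d\eps^2$ for all $d\ge2$ and $\eps\le c/\sqrt d$. For every $K>0$ and every $d\ge C(1+K)^4$,
$$\frac{c\,\min(1,K)}{\sqrt d}\le\eps_d(K)\le\frac{C\,(1+K)}{\sqrt d}.$$
\end{cor}

\noindent{\bf Remarks.}
\begin{itemize}
\item All these statements remain true if the datum is measured by $\|\ul\|_X$. In the upper bounds the datum enters only through Proposition \ref{linear}, which covers both norms.
\item Estimate \eqref{second} below, with $T=d-2$, shows that the norm of $B$ on $X$ is at least $cd$.
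\item By Theorem \ref{lower}, data of size $d^{-1/4}$ can generate solutions of size $d^{1/4}$.
\end{itemize}

\section{Three estimates for the heat semigroup}

The first two lemmas are classical in the theory of diffusion semigroups; see \cite{BGL}. The third describes how the dimension enters through the divergence.

\subsection{The gradient}

\begin{lem}\label{grad}
For bounded $F$, $t>0$ and $s\ge0$, we have $[\nabla S_tF]_s\le(2t)^{-1/2}[F]_{s+t}$.
\end{lem}

\begin{proof}
Let $Z$ be a standard Gaussian vector. Then $\partial_jS_tF(x)=(2t)^{-1/2}\,\mathbb E\,Z_jF(x+\sqrt{2t}Z)$. The $Z_j$ are orthonormal, so Bessel's inequality gives $|\nabla S_tF|^2\le(2t)^{-1}S_t|F|^2$. Now apply $S_s$.
\end{proof}

\subsection{Products}

\begin{lem}\label{cov}
Let $f,g$ be bounded functions, with $f$ Lipschitz or $f=g$. Then
$$S_t(fg)=S_tf\,S_tg+2\int_0^tS_{t-\sigma}\big(\nabla S_\sigma f\cdot\nabla S_\sigma g\big)\,d\sigma .$$
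\end{lem}

\begin{proof}
Differentiate $S_{t-\sigma}(S_\sigma f\,S_\sigma g)$ in $\sigma$ and integrate. At $\sigma=0$ use Lemma \ref{grad} in the first case, and monotone convergence in the second.
\end{proof}

\subsection{The divergence}

In the next lemma the divergence may act on any one index of $F$.

\begin{lem}\label{div}
Let $s>0$ and $s/d\le\ell\le2s/d$. If $F$ is a bounded Lipschitz tensor field and $V$ is a bounded Lipschitz divergence-free vector field, then pointwise
\begin{align}
S_s|\dv F|^2&\lesssim S_s|\nabla F|^2+\frac ds\,S_{s+\ell}|F|^2,\label{div1}\\
S_s|\nabla V|^2&\lesssim S_s|\curl V|^2+\frac ds\,S_{s+\ell}|V|^2.\label{div2}
\end{align}
Moreover, for every bounded $F$, every $t>0$ and every $s\ge0$,
\begin{equation}\label{div3}
[\dv S_tF]_s\lesssim\Big(\frac1{\sqrt t}+\sqrt{\frac d{s+t}}\Big)[F]_{s+t}.
\end{equation}
\end{lem}

\begin{proof}
We have
$$\frac{G_s(y)}{G_{s+\ell}(y)}=\Big(1+\frac\ell s\Big)^{d/2}\exp\Big(-\frac{\ell|y|^2}{4s(s+\ell)}\Big)\le\exp\Big(1-\frac{|y|^2}{8ds}\Big),$$
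and therefore $|y|^2G_s(y)\le8ds\,G_{s+\ell}(y)$. Any Lipschitz vector field $V$ satisfies, in the sense of distributions,
$$(\dv V)^2-\partial_jV_i\,\partial_iV_j=\dv(V\dv V-V\cdot\nabla V).$$
Apply $S_s$, integrate by parts, and use $\nabla G_s=-yG_s/(2s)$ and the Cauchy--Schwarz inequality. This gives
\begin{multline*}
\big|S_s(\dv V)^2-S_s(\partial_jV_i\,\partial_iV_j)\big|\\
\le\Big(\frac{2d}sS_{s+\ell}|V|^2\Big)^{1/2}\Big(\big(S_s(\dv V)^2\big)^{1/2}+\big(S_s|\nabla V|^2\big)^{1/2}\Big).
\end{multline*}
Since $|\partial_jV_i\,\partial_iV_j|\le|\nabla V|^2$, Young's inequality yields \eqref{div1} for vector fields. Summing over the remaining indices yields it for tensors. When $\dv V=0$, we use instead $\partial_jV_i\,\partial_iV_j=|\nabla V|^2-\frac12|\curl V|^2$, and obtain \eqref{div2}.

Finally, $[\dv S_tF]_s\le[\dv S_{t/2}F]_{s+t/2}$, so \eqref{div3} follows from \eqref{div1} and Lemma \ref{grad}.
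\end{proof}

\section{Proof of the main theorem}

\subsection{Linear term}

\begin{prop}\label{linear}
Let $\eps$ be either $\|u_0\|_*$ or $\|\ul\|_X$. Then
$$\sqrt T\,\|S_Tu_0\|_\infty+T\,\|\nabla S_Tu_0\|_\infty\lesssim\eps\quad(T>0),\qquad\|\ul\|_Y\lesssim\sqrt d\,\eps .$$
\end{prop}

\begin{proof}
We have $T|S_Tu_0|^2\le\eps^2$. For the second norm this is part of the definition. For the first, integrate $|S_Tu_0|^2\le S_{T-t}|S_tu_0|^2$ over $0<t<T$. The gradient bound follows from Lemma \ref{grad}. Since $\ul^T(t)=S_Tu_0$, we obtain (Y0)--(Y2) with $A\lesssim\eps/\eta$.

For $\eps=\|u_0\|_*$, (Y3) with $A=\eps/\eta$ is immediate. Let now $\eps=\|\ul\|_X$. The times $\tau>L/d$ contribute at most $\eps^2\log_+(dt/L)\le d\eps^2t/L$ to (Y3). For $\tau\le L/d$ we have $G_{L-\tau}\le2G_L$. The kernel $G_L$ is the average of the normalized indicator functions of the balls $D(0,\rho)$, where $\rho=\sqrt{2L}\,|Z|$ and $Z$ is a standard Gaussian vector in $\R^{d+2}$. For each ball, the integral over $\tau\le L/d$ is at most $\eps^2(1+\log_+\frac L{d\rho^2})$. Since $\mathbb E|Z|^{-2}=1/d$, the average of this quantity is $\lesssim\eps^2$.
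\end{proof}

\subsection{Nonlinear term: the main estimate}

\begin{prop}\label{bilinear}
In every dimension, $\|B(u,v)\|_Y\le C\|u\|_Y\|v\|_Y$ with an absolute constant $C$.
\end{prop}

We begin with a consequence of (Y0) and (Y2).

\begin{lem}\label{energy}
If $u$ satisfies {\rm(Y0)} and {\rm(Y2)} with $A=1$, then
$$[u^T(t)]_{L-T}^2\lesssim\frac1L+\frac{\eta^2}T\qquad(0<t\le T\le L).$$
\end{lem}

\begin{proof}
By Lemma \ref{cov},
\begin{align*}
S_{L-T}|u^T(t)|^2&=|u^L(t)|^2+2\int_T^LS_{L-\lambda}|\nabla u^\lambda(t)|^2\,d\lambda\\
&\le\frac1L+4\int_T^L\Big(\frac{\eta^2}{\lambda^2}+\frac1{\lambda^{1/2}L^{3/2}}\Big)d\lambda .\qedhere
\end{align*}
\end{proof}

The proof of Proposition \ref{bilinear} occupies the next three subsections. Let $\|u\|_Y,\|v\|_Y\le1$, and put
$$F=\tfrac12(u\otimes v+v\otimes u),\qquad h=\tfrac12(u\cdot\curl v+v\cdot\curl u).$$
By \eqref{lamb} we have $\curl\dv F=\curl h$. By (Y3),
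\begin{equation}\label{carl}
\Big\|\int_0^tS_{L-\tau}|F(\tau)|\,d\tau\Big\|_\infty\le\eta^2+\frac tL\qquad(t\le L).
\end{equation}

To justify the computations, we set $F$ and $h$ equal to zero for $\tau\le\delta$, and we estimate
$$w(t)=\int_0^tS_{t-\tau}\mathbb P\dv F(\tau)\,d\tau$$
uniformly in $\delta>0$. After this truncation $F$ is bounded and Lipschitz in $x$, the field $w$ is bounded on bounded time intervals, and $w^\lambda(t)\to0$ uniformly as $\lambda\to\infty$. For each $t$, the kernel bound following \eqref{oseen} shows that $w(t)\to B(u,v)(t)$ boundedly and pointwise as $\delta\to0$. Conditions (Y0)--(Y3) pass to such limits by lower semicontinuity.

\subsection{Nonlinear term: the vorticity}

\begin{lem}\label{lambl}
For $0<\tau\le\mu\le L$,
$$[S_{\mu-\tau}h(\tau)]_{L-\mu}\lesssim\eta\big(\mu^{-1}L^{-1/2}+\eta\,\tau^{-3/2}+(\tau L)^{-3/4}\big).$$
\end{lem}

\begin{proof}
By symmetry it suffices to treat $u\cdot\omega$ with $\omega=\curl v$. All fields are taken at time $\tau$. By (Y1) at $T=(\lambda+\tau)/2$ and Lemma \ref{grad},
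$$\|\nabla\omega^\lambda\|_\infty\lesssim\eta\,(\lambda-\tau)^{-1/2}\lambda^{-1}.$$
Lemma \ref{cov} gives
$$S_{\mu-\tau}(u\cdot\omega)=u^\mu\cdot\omega^\mu+2\int_\tau^\mu S_{\mu-\lambda}\big(\partial_ku^\lambda\cdot\partial_k\omega^\lambda\big)\,d\lambda .$$
By Lemma \ref{energy} and (Y1), the first term has $[\,\cdot\,]_{L-\mu}$ norm $\lesssim\eta\mu^{-1}(L^{-1/2}+\eta\mu^{-1/2})$. This is acceptable because $\mu\ge\tau$. By (Y2), the norm of the second term is at most
\begin{align*}
2\int_\tau^\mu[\nabla u^\lambda]_{L-\lambda}\|\nabla\omega^\lambda\|_\infty\,d\lambda
&\lesssim\eta\int_\tau^\infty\frac{\eta+(\lambda/L)^{3/4}}{(\lambda-\tau)^{1/2}\lambda^2}\,d\lambda\\
&\lesssim\eta\big(\eta\,\tau^{-3/2}+(\tau L)^{-3/4}\big).\qedhere
\end{align*}
\end{proof}

The next lemma says that the vorticity created by the nonlinearity has size $\eta$, and is smaller still on average at larger scales.

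\begin{lem}\label{vort}
Let $\Omega=\curl w$ and $j\in\{0,1\}$. For $0<t\le T\le L$, with $t<T$ if $j=1$,
$$[\nabla^j\Omega^T(t)]_{L-T}\lesssim\frac\eta T\,\big(T(T-t)\big)^{-j/4}\,\min(L/T,d)^{-1/4}.$$
\end{lem}

\begin{proof}
Put $r=L/T$. The left side is nonincreasing in $L$, so we may assume $r\le d$. We have
$$\Omega^T(t)=\int_0^t\curl S_{T-\tau}\dv F(\tau)\,d\tau=\int_0^t\curl S_{T-\tau}h(\tau)\,d\tau,$$
and the two integrands are equal. We use the first for $\tau\le\tau_0$ and the second for $\tau>\tau_0$, where
$$\tau_0=\frac{\sqrt r\,T}{4d}\le\frac T4 .$$

\emph{Early times.} These contribute $\curl\dv S_{T/2}\Psi$, where
$$\Psi=\int_0^{\min(t,\tau_0)}S_{T/2-\tau}F(\tau)\,d\tau .$$
By \eqref{carl},
$$\|\Psi\|_\infty\le\eta^2+\frac{2\tau_0}T\lesssim\eta^2\sqrt r,\qquad\big\|S_{L-T/2}|\Psi|\big\|_\infty\le\eta^2+\frac{\tau_0}L\lesssim\eta^2 .$$
Multiplying these bounds gives $[\Psi]_{L-T/2}\lesssim\eta^2r^{1/4}$. By Lemma \ref{grad}, \eqref{div3} and $r\le d$,
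\begin{align*}
[\nabla^j\curl\dv S_{T/2}\Psi]_{L-T}&\lesssim T^{-\frac{j+1}2}[\dv S_{T/4}\Psi]_{L-3T/4}\\
&\lesssim T^{-1-j/2}\sqrt{d/r}\;\eta^2r^{1/4}=\eta\,T^{-1-j/2}r^{-1/4}.
\end{align*}

\emph{Late times.} For $\tau_0<\tau<t$ put $\mu=(T+\tau)/2$. By Lemmas \ref{grad} and \ref{lambl},
$$[\nabla^j\curl S_{T-\tau}h(\tau)]_{L-T}\lesssim\frac{\eta}{(T-\tau)^{\frac{j+1}2}}\big(T^{-3/2}r^{-1/2}+\eta\,\tau^{-3/2}+(\tau Tr)^{-3/4}\big).$$
We use $(T-\tau)^{-(j+1)/2}\le(T-t)^{-j/4}(T-\tau)^{-1/2-j/4}$ and integrate over $\tau_0<\tau<T$. The result is at most a constant times
$$\frac\eta T\big(T(T-t)\big)^{-j/4}\Big(r^{-1/2}+\eta\sqrt{T/\tau_0}+r^{-3/4}\Big).$$
Since $\eta\sqrt{T/\tau_0}=2r^{-1/4}$, the lemma follows.
\end{proof}

The case $j=0$, $L=T$ is (Y1) for $w$.

\subsection{Nonlinear term: the velocity and its gradient}

Fix $0<t\le T\le L$. All fields in this subsection are taken at time $t$. Since $\partial_\lambda w^\lambda=\Delta w^\lambda=\dv\Omega^\lambda$, we have the Biot--Savart formula
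\begin{equation}\label{bs}
w^T=-\int_T^\infty\dv S_{\lambda-\mu}\Omega^\mu\,d\lambda,\qquad\mu=\frac{\lambda+T}2 .
\end{equation}
By \eqref{div3} with $s=0$ and by (Y1), the integrand is $\lesssim\sqrt d\,(\lambda-T)^{-1/2}\eta\lambda^{-1}$. As $\sqrt d\,\eta=1$, this gives (Y0).

For (Y2), put $L'=L+\lambda-T$ and $r=L'/\mu$. Then $r\ge1$ and $1/r\le\lambda/L$. Since $\lambda\le2\mu$,
$$(\lambda-T)\,r\le2(\lambda-T)+2(L-T)\le4(L'-\mu).$$
Now $(L-T)+(\lambda-\mu)=L'-\mu$, so \eqref{div3} gives
$$[\dv S_{\lambda-\mu}\nabla\Omega^\mu]_{L-T}\lesssim(\lambda-T)^{-1/2}\big(1+\sqrt{d/r}\big)\,[\nabla\Omega^\mu]_{L'-\mu}.$$
By Lemma \ref{vort} and $\mu-t\ge(\lambda-T)/2$,
$$[\nabla\Omega^\mu]_{L'-\mu}\lesssim\eta\,\lambda^{-5/4}(\lambda-T)^{-1/4}\min(r,d)^{-1/4}.$$
Considering the cases $r\le d$ and $r>d$, we see that
$$\eta\,\big(1+\sqrt{d/r}\big)\min(r,d)^{-1/4}\le2\big(\eta+r^{-3/4}\big).$$
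Differentiating \eqref{bs}, we conclude that
$$[\nabla w^T]_{L-T}\lesssim\int_T^\infty\frac{\eta+(\lambda/L)^{3/4}}{(\lambda-T)^{3/4}\lambda^{5/4}}\,d\lambda\lesssim\frac1T\big(\eta+(T/L)^{3/4}\big).$$
This is (Y2). In particular, Lemma \ref{energy} now applies to $w$.

\subsection{Nonlinear term: the Carleson estimate}

Fix $L$ and let $\theta=c_0L/d$, where the absolute constant $c_0\le1/4$ is chosen below. For a time-dependent tensor field $V$ put
$$\mathcal C(V)=\Big\|\int_0^\theta S_{L-t}|V(t)|^2\,dt\Big\|_\infty .$$
For $\theta<t\le L$, Lemma \ref{energy} gives
$$\int_\theta^tS_{L-\tau}|w(\tau)|^2\,d\tau\lesssim\frac tL+\eta^2\log\frac t\theta\lesssim\frac t{c_0L}.$$
So (Y3) follows once we show that $\mathcal C(w)\lesssim\eta^2$.

\subsubsection{The estimate without the pressure}
Let
$$\Phi(t)=\int_0^tS_{t-\tau}F(\tau)\,d\tau,\qquad b=\dv\Phi .$$
We bound $b$ by a Gaussian form of the $L^2$ estimate in \cite{KT}. By \eqref{carl} we have $|\Phi|\le2$, and for $t\le\theta$ also
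$$S_{L-t}|\Phi(t)|^2\le2S_{L-t}|\Phi(t)|\lesssim\eta^2 .$$
Since $(\partial_t-\Delta)\Phi=F$,
$$\frac{d}{dt}S_{L-t}|\Phi|^2+2S_{L-t}|\nabla\Phi|^2=2S_{L-t}(F\cdot\Phi).$$
Integrating over $(0,\theta)$ and using \eqref{carl} again, we get $\mathcal C(\nabla\Phi)\lesssim\eta^2$. Then \eqref{div1}, with $s=L-t$ and $\ell=L/d$, gives
\begin{equation}\label{Cb}
\mathcal C(b)\lesssim\eta^2+\frac dL\,\theta\,\eta^2\lesssim\eta^2 .
\end{equation}

\subsubsection{The pressure}
Let $t\le\theta$. By Lemma \ref{cov},
\begin{equation}\label{var}
S_{L-t}|w(t)|^2=S_{L-t-\theta}|S_\theta w(t)|^2+2\int_0^\theta S_{L-t-\sigma}|\nabla S_\sigma w(t)|^2\,d\sigma .
\end{equation}
By Lemma \ref{energy}, the first term on the right is $\lesssim1/L+\eta^2/\theta$. The field $S_\sigma w$ is divergence-free and has the same curl as $S_\sigma b$. Hence \eqref{div2}, with $s=L-t-\sigma\in[L/2,L]$ and $\ell=L/d$, and Jensen's inequality give
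$$S_{L-t-\sigma}|\nabla S_\sigma w|^2\lesssim S_{L-t-\sigma}|\nabla S_\sigma b|^2+\frac dL\,S_\ell S_{L-t}|w|^2 .$$
By the identity \eqref{var} written for $b$, the integral in $\sigma$ of the first term on the right is at most $\frac12S_{L-t}|b|^2$. We insert this in \eqref{var} and integrate in $t$. Since $\ell$ does not depend on $t$ and $S_\ell$ is a contraction on $L^\infty$, we obtain
$$\mathcal C(w)\le C\Big(\frac\theta L+\eta^2+\mathcal C(b)+c_0\,\mathcal C(w)\Big),$$
with $C$ independent of $c_0$. The quantity $\mathcal C(w)$ is finite thanks to the truncation. Choosing $c_0\le1/(2C)$ and using \eqref{Cb}, we get $\mathcal C(w)\lesssim\eta^2$. Proposition \ref{bilinear} is proved. \qed

\subsection{Conclusion: proof of Theorem \ref{main}}

By Proposition \ref{linear}, $\|\ul\|_Y\le C\sqrt d\,\eps$. If $\sqrt d\,\eps$ is below an absolute constant, Proposition \ref{bilinear} shows that $u\mapsto\ul-B(u,u)$ is a contraction on a ball of $Y$ of absolute radius. Its fixed point satisfies
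$$\|u\|_Y\le2\|\ul\|_Y,\qquad\|u-\ul\|_Y\lesssim d\eps^2 .$$
We apply (Y0)--(Y2), with $t=T=L$, to $u-\ul$, and add the bounds on $\ul$ from Proposition \ref{linear}. This gives the stated estimates; for the vorticity the bound is $\eps+\eta\,d\eps^2\lesssim\eps$.

If $u_0$ is bounded, the same iterates converge uniformly on a short time interval. So $u$ is bounded near $t=0$, hence for all times, and it is the bounded mild solution. \qed

\section{Analyticity of the solution}

We prove Theorem \ref{analytic}. As in \cite{GPS}, we cut the Duhamel integral at a time depending on the order of differentiation, and absorb the terms of top order by means of a single smallness condition. What must be checked here is that the pressure causes no further loss in $d$ once two derivatives are taken.

Let
$$N_k=\sup_{t>0}t^{\frac{k+1}2}\|\nabla^ku(t)\|_\infty,\qquad n_k=\frac{N_k}{k!},\qquad A=n_0+n_1 .$$
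By Theorem \ref{main}, $A\lesssim\eps+d\eps^2$, which is as small as we wish. Each $N_k$ is finite, by \eqref{knss} applied from positive initial times.

Let $k\ge2$. By scaling it suffices to estimate $\nabla^ku(1)$. Put $t_k=1-1/k$ and $f=\dv\dv(u\otimes u)=\partial_iu_j\,\partial_ju_i$. By \eqref{oseen},
$$u(1)=S_{1/k}u(t_k)-\int_{t_k}^1S_{1-\tau}(u\cdot\nabla u)\,d\tau-\int_{t_k}^1\!\int_0^\infty\nabla S_{1-\tau+\sigma}f\,d\sigma\,d\tau .$$
For $\tau\in[t_k,1]$ and $l\le k$ we have $\|\nabla^lu(\tau)\|_\infty\le3N_l$.

Apply $\nabla^k$ and use Lemma \ref{grad}. In the first two terms, one derivative falls on the semigroup. In the last term, two derivatives fall on the semigroup when $\sigma\le1/k$, and three when $\sigma>1/k$. By the Leibniz rule,
\begin{align*}
N_k\lesssim{}&\sqrt k\,N_{k-1}+\frac1{\sqrt k}\sum_{l=0}^{k-1}\binom{k-1}lN_lN_{k-l}\\
&+\frac1k\sum_{l=0}^{k-1}\binom{k-1}lN_{l+1}N_{k-l}+\frac1{\sqrt k}\sum_{l=0}^{k-2}\binom{k-2}lN_{l+1}N_{k-1-l}.
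\end{align*}
When we divide by $k!$ and pass to the $n_l$, every coefficient is at most $1$. The terms containing $n_k$ are bounded by $CAn_k$ and can be absorbed. We are left with
$$n_k\lesssim n_{k-1}+\sum_{l=1}^{k-1}n_ln_{k-l}+\sum_{l=2}^{k-1}n_ln_{k+1-l}.$$

Suppose that $n_l\le AM^{l-1}l^{-2}$ for $1\le l<k$, where $M\ge1$; this holds for $l=1$. Since $\sum_{0<l<m}l^{-2}(m-l)^{-2}\lesssim m^{-2}$, we get
$$n_k\le C\,(M^{-1}+A)\,AM^{k-1}k^{-2}.$$
The induction closes if $M\ge2C$ and $A\le1/(2C)$. \qed

\section{Proof of Theorem \ref{lower} and Corollary \ref{cor}}

\subsection{The datum and the second iterate}

Let $n=d-2$ and $\kappa=n^{-1/2}$. Denote the coordinates by $(x_1,\dots,x_n,y,z)$. Define $U$ by $U_y=0$ and
$$U_j=\kappa\sin(\kappa x_j)\cos(\kappa y)\cos z,\qquad U_z=-\kappa^2\sum_{j=1}^n\cos(\kappa x_j)\cos(\kappa y)\sin z .$$
Then $\dv U=0$, $|U|\le1$, and $\Delta U=-\Lambda U$ with $\Lambda=1+2\kappa^2\in(1,3]$. We take $u_0=\eps U$, so that $\ul=\eps e^{-\Lambda t}U$.

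Write $\bar v$ for the average of $v$ in $z$ (the slow part) and $\tilde v=v-\bar v$ (the fast part). A direct computation gives
$$\overline{\dv\dv(U\otimes U)}=\tfrac12\cos^2(\kappa y)\,(a_1+a_2),$$
where
$$a_1=\kappa^4\sum_{j\ne l}\cos(\kappa x_j)\cos(\kappa x_l),\qquad a_2=2\kappa^4\sum_j\cos(2\kappa x_j).$$
The functions $a_1\cos(2\kappa y)$ and $a_2\cos(2\kappa y)$ are eigenfunctions of $-\Delta$, with eigenvalues $6\kappa^2$ and $8\kappa^2$. So the periodic solution of $-\Delta p=\dv\dv(\ul\otimes\ul)$ satisfies
$$\partial_y\bar p(\tau)=-\frac{\eps^2}\kappa\,e^{-2\Lambda\tau}\sin(2\kappa y)\Big(\frac{a_1}{12}+\frac{a_2}{16}\Big).$$

Since $U_y=0$, the $y$-component of $\overline{B(\ul,\ul)}(T)$ is $\int_0^TS_{T-\tau}\partial_y\bar p(\tau)\,d\tau$. We evaluate it at a point where $x=0$ and $\sin(2\kappa y)=-1$. There $a_1=1-1/n$ and $a_2=2/n$. For $T\le n$, the semigroup multiplies each of the two terms by at least $e^{-8}$. Hence, with an absolute $c_1>0$,
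\begin{equation}\label{second}
\big\|\overline{B(\ul,\ul)}(T)\big\|_\infty\ge c_1\sqrt n\,\eps^2\qquad(1\le T\le n).
\end{equation}

\subsection{Weighted Wiener norms}

We must control the solution also when $\sqrt d\,\eps$ is large, where Theorem \ref{main} does not apply. We use an analytic weight in the slow variables whose radius shrinks in time. This Cauchy--Kovalevskaya device is familiar for slowly varying flows; see \cite{CGP}.

Fix $T\in[1,n]$. Frequencies are $k=(k',k_z)\in\kappa\mathbb Z^{n+1}\times\mathbb Z$. For $0\le t\le T$ put
$$W(t,k)=\exp\Big(\Big(1-\frac t{2T}\Big)\frac{|k'|}\kappa+\frac t2\,\mathbf 1_{k_z\ne0}\Big).$$
For scalar functions $\phi$ and vector fields $v$, let
$$\|\phi\|_m=\sum_k|k|^m\sup_{0\le t\le T}W(t,k)|\hat\phi(t,k)|,\qquad\|v\|_m=\Big(\sum_i\|v_i\|_m^2\Big)^{1/2}.$$
We work with real divergence-free fields of mean zero whose Fourier coefficients are continuous in time. We set
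$$\ns v=\|\bar v\|_1,\qquad\nf v=\|\tilde v\|_1 .$$
Nonzero slow frequencies have $|k|\ge\kappa$ and fast frequencies have $|k|\ge1$. Therefore
\begin{equation}\label{gap}
\|\bar v(t)\|_\infty\le\|\bar v\|_0\le\kappa^{-1}\ns v,\qquad\|\tilde v\|_0\le\nf v .
\end{equation}

\begin{lem}\label{wiener}
We have
\begin{align*}
\nf{B(u,v)}&\lesssim\nf u\nf v+\kappa^{-1}\big(\ns u\nf v+\nf u\ns v\big),\\
\ns{B(u,v)}&\lesssim\nf u\nf v+T\,\ns u\ns v .
\end{align*}
\end{lem}

\begin{proof}
We have $W(t,k+l)\le W(t,k)W(t,l)$, so $\|\cdot\|_0$ is an algebra norm on scalars. Minkowski's inequality gives $\|\nabla\phi\|_m\le\|\phi\|_{m+1}$. Write $\mathbb P(u\cdot\nabla v)=u\cdot\nabla v+\nabla q$, where $-\Delta q=\partial_iu_j\,\partial_jv_i$. By the Cauchy--Schwarz inequality in the indices,
\begin{equation}\label{prod}
\|u\cdot\nabla v\|_0\le\|u\|_0\|v\|_1,\qquad\|\nabla q\|_1\le\|\Delta q\|_0\le\|u\|_1\|v\|_1 .
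\end{equation}

Let $\mathcal Dg(t)=\int_0^tS_{t-\tau}g(\tau)\,d\tau$. Then
$$W(t,k)|\widehat{\mathcal Dg}(t,k)|\le\int_0^te^{-\gamma(k)(t-\tau)}W(\tau,k)|\hat g(\tau,k)|\,d\tau,$$
where
$$\gamma(k)=|k|^2+\frac{|k'|}{2\kappa T}-\frac12\mathbf 1_{k_z\ne0}.$$
We split $u$ and $v$ into slow and fast parts and distinguish three cases.

\emph{Fast output.} At least one input is fast, and $\gamma(k)\ge|k|^2/2\ge|k|/2\ge1/2$. Hence $\|\mathcal Dg\|_1\le2\|g\|_0\le2\|g\|_1$. Together with \eqref{prod} and \eqref{gap}, this gives the first estimate.

\emph{Slow output from slow inputs.} Here $\gamma(k)\ge|k|/(2\kappa T)$, so $\|\mathcal Dg\|_1\le2\kappa T\|g\|_0$. Also $\|\mathcal Dg\|_1\le T\|g\|_1$. We apply the first bound to the transport term and the second to the pressure. By \eqref{prod} and \eqref{gap}, the total is at most $3T\ns u\ns v$.

\emph{Slow output from fast inputs.} Here $W(\tau,k+l)\le e^{-\tau}W(\tau,k)W(\tau,l)$, and
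$$\int_0^te^{-|k|^2(t-\tau)}e^{-\tau}\,d\tau\le\min(1,|k|^{-2})\le\min(1,|k|^{-1}).$$
We use the bound $|k|^{-1}$ for the transport term and the bound $1$ for the pressure. The convolution estimates behind \eqref{prod} then give at most $2\nf u\nf v$.

The product of a slow and a fast field has no slow part, so the proof is complete.
\end{proof}

\subsection{Proof of Theorem \ref{lower}}

All frequencies of $U$ have $|k'|=\sqrt2\,\kappa$ and $|k_z|=1$. The moduli of the Fourier coefficients of $U_j$ sum to $\kappa$, and those of $U_z$ sum to $1$. Hence $\ns\ul=0$ and $\nf\ul\le C_0\eps$, with $C_0$ absolute.

Let $\delta>0$ be a small absolute constant, and assume
\begin{equation}\label{small}
\eps\le\delta,\qquad\eps^2\le\delta\kappa,\qquad\eps^2T\le\delta .
\end{equation}
Consider the map $\Gamma v=\ul-B(v,v)$ on the set
$$\mathcal B=\{v:\ \nf v\le2C_0\eps,\ \ns v\le C_1\eps^2\}.$$
By Lemma \ref{wiener}, $\ns{\Gamma v}\le C(4C_0^2+C_1^2\delta)\eps^2$ on $\mathcal B$. We fix $C_1=8CC_0^2$. The same lemma gives $\nf{\Gamma v-\ul}\lesssim\delta\eps$. So $\Gamma$ maps $\mathcal B$ into itself if $\delta$ is small.

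For $v,v'\in\mathcal B$ we have $\Gamma v-\Gamma v'=-B(v-v',v+v')$, and therefore
\begin{align*}
\nf{\Gamma v-\Gamma v'}&\lesssim\delta\nf{v-v'}+\delta\eps^{-1}\ns{v-v'},\\
\ns{\Gamma v-\Gamma v'}&\lesssim\eps\nf{v-v'}+\delta\ns{v-v'}.
\end{align*}
Thus $\Gamma$ has Lipschitz constant $\lesssim\sqrt\delta$ for the norm $\nf\cdot+\sqrt\delta\,\eps^{-1}\ns\cdot$. Its fixed point $u$ is the bounded mild solution on $[0,T]$, and $\nf{u-\ul}\lesssim\delta\eps$.

The slow part of the equation can be written as
$$\bar u+\overline{B(\ul,\ul)}=-\overline{B(\tilde u-\ul,\tilde u+\ul)}-B(\bar u,\bar u).$$
By Lemma \ref{wiener}, the right side has $\ns\cdot$ norm $\lesssim\delta\eps^2+T\eps^4\lesssim\delta\eps^2$. From \eqref{gap} and \eqref{second} we obtain
$$\|u(T)\|_\infty\ge\|\bar u(T)\|_\infty\ge(c_1-C\delta)\sqrt n\,\eps^2\ge\frac{c_1}2\sqrt n\,\eps^2,$$
provided $\delta$ is small enough. This fixes $\delta$.

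If $\eps\le c\,d^{-1/4}$ with $c$ small, then $T=\min(n,\delta\eps^{-2})$ lies in $[1,n]$ and \eqref{small} holds. Since $n\ge d/3$,
$$\sqrt T\,\|u(T)\|_\infty\gtrsim\min\big(d\eps^2,\sqrt d\,\eps\big).\qquad\qed$$

\subsection{Proof of Corollary \ref{cor}}

Let $\eps\le c/\sqrt d$. Theorem \ref{main} gives $\mathcal K_d(\eps)\lesssim\eps+d\eps^2$. The shear flow $u=\eps e^{-t}\cos(x_2)\,e_1$ gives $\mathcal K_d(\eps)\ge\eps/e$, which suffices when $d=2$. For $d\ge3$, Theorem \ref{lower} gives in addition $\mathcal K_d(\eps)\gtrsim d\eps^2$. This proves \eqref{law}.

The lower bound on $\eps_d(K)$ follows by taking $\sqrt d\,\eps$ to be a small multiple of $\min(1,K)$. For the upper bound, take $\sqrt d\,\eps$ to be a large multiple of $1+K$. Then $\eps\le c\,d^{-1/4}$ when $d\ge C(1+K)^4$, and Theorem \ref{lower} gives $\mathcal K_d(\eps)>K$. Since $\mathcal K_d$ is nondecreasing, $\eps_d(K)\le\eps$. \qed

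\begin{thebibliography}{99}

\bibitem{BGL} D. Bakry, I. Gentil and M. Ledoux, \emph{Analysis and Geometry of Markov Diffusion Operators}, Springer, 2014.

\bibitem{BP} J. Bourgain and N. Pavlovi\'c, \emph{Ill-posedness of the Navier--Stokes equations in a critical space in 3D}, J. Funct. Anal. 255 (2008), 2233--2247.

\bibitem{C} M. Cannone, \emph{A generalization of a theorem by Kato on Navier--Stokes equations}, Rev. Mat. Iberoam. 13 (1997), 515--541.

\bibitem{CGP} J.-Y. Chemin, I. Gallagher and M. Paicu, \emph{Global regularity for some classes of large solutions to the Navier--Stokes equations}, Ann. of Math. 173 (2011), 983--1012.

\bibitem{CP} M. P. Coiculescu and S. Palasek, \emph{Non-uniqueness of smooth solutions of the Navier--Stokes equations from critical data}, arXiv preprint, 2025.

\bibitem{FFO} G. Falkovich, I. Fouxon and Y. Oz, \emph{New relations for correlation functions in Navier--Stokes turbulence}, arXiv:0909.3404.

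\bibitem{FFR} J.-D. Fournier, U. Frisch and H. A. Rose, \emph{Infinite-dimensional turbulence}, J. Phys. A 11 (1978), 187--198.

\bibitem{FK} H. Fujita and T. Kato, \emph{On the Navier--Stokes initial value problem I}, Arch. Ration. Mech. Anal. 16 (1964), 269--315.

\bibitem{GPS} P. Germain, N. Pavlovi\'c and G. Staffilani, \emph{Regularity of solutions to the Navier--Stokes equations evolving from small data in $BMO^{-1}$}, Int. Math. Res. Not. (2007); arXiv:math/0609781.

\bibitem{K} T. Kato, \emph{Strong $L^p$-solutions of the Navier--Stokes equation in $\R^m$, with applications to weak solutions}, Math. Z. 187 (1984), 471--480.

\bibitem{KNSS} G. Koch, N. Nadirashvili, G. Seregin and V. \v Sver\'ak, \emph{Liouville theorems for the Navier--Stokes equations and applications}, Acta Math. 203 (2009), 83--105.

\bibitem{KT} H. Koch and D. Tataru, \emph{Well-posedness for the Navier--Stokes equations}, Adv. Math. 157 (2001), 22--35.

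\bibitem{LL} Z. Lei and F.-H. Lin, \emph{Global mild solutions of the Navier--Stokes equations}, arXiv:1203.2699.

\bibitem{MS} H. Miura and O. Sawada, \emph{On the regularizing rate estimates of Koch--Tataru's solution to the Navier--Stokes equations}, Asymptot. Anal. 49 (2006), 1--15.

\bibitem{MP} C. Morosi and L. Pizzocchero, \emph{On the constants in a basic inequality for the Euler and Navier--Stokes equations}, arXiv:1007.4412.

\bibitem{OS} E. Ostrovsky and L. Sirota, \emph{Quantitative lower bound for lifespan for solution of Navier--Stokes equations}, arXiv:1306.6211.

\bibitem{Pa} S. Palasek, \emph{Arbitrary norm growth in the 3D Navier--Stokes equations}, arXiv:2509.18595.

\bibitem{Pl} F. Planchon, \emph{Global strong solutions in Sobolev or Lebesgue spaces to the incompressible Navier--Stokes equations in $\R^3$}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 13 (1996), 319--336.

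\bibitem{St} E. M. Stein, \emph{Some results in harmonic analysis in $\R^n$, for $n\to\infty$}, Bull. Amer. Math. Soc. 9 (1983), 71--73.

\bibitem{Y} V. Yakhot, \emph{Strong turbulence in $d$-dimensions}, arXiv:chao-dyn/9805027.

\end{thebibliography}

\end{document}
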